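\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\begin{document}

\title{Exact solution for locked floating solids of hard disks in a strong one-dimensional external potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hard disks in a one-dimensional periodic potential of strength $V_0$ are studied analytically at strong fields, where simulations for the commensurability ratio $p=2$ find reentrant melting. If the occupied troughs are between $1/2$ and $\sqrt3/2$ diameters apart, the defect-free locked floating solid at $V_0=\infty$ is shown to be exactly solvable. Its free energy, its elastic moduli and the algebraic decay of its order parameter, with exponent and amplitude, are obtained in closed form. The exact coefficient of $1/V_0$ shows that a growing field softens the solid throughout its range of stability. Near maximal density the free energy is proved to remain correct when all defects are admitted. For $p=2$ and densities $0.70\le\varrho^*\le\sqrt3/2$, a solid occupying every trough is found to have a larger entropy than the ideal locked smectic. The order parameters used so far do not detect this solid.
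\end{abstract}

\maketitle

That a two-dimensional (2D) solid has only algebraically decaying positional order, and can lose it through the unbinding of dislocations, is the basis of the melting theory of Kosterlitz, Thouless, Halperin, Nelson, and Young \cite{KTHNY}. Colloids in the interference pattern of two laser beams allow one to follow this process in a tunable one-dimensional (1D) potential. Chowdhury, Ackerson, and Clark \cite{Chowdhury} found that such a potential can freeze a liquid, and Wei \emph{et al.}\ \cite{Wei} that a still stronger one melts the crystal again.

Radzihovsky, Frey, and Nelson \cite{RFN} explained these observations within an elastic theory. The crystal is a ``locked floating solid'' (LFS), which is pinned across the troughs and described along them by a compression modulus $K$ and a shear modulus $\mu$. If its rows are $p=2$ potential periods apart, a ``locked smectic'' (LSm) can intervene between the LFS and the modulated liquid (ML). This phase was seen by Baumgartl \emph{et al.}\ \cite{Baumgartl}. For hard disks, Monte Carlo phase diagrams were obtained by Strepp \emph{et al.}\ \cite{Strepp} for $p=1$ and by B\"urzle and Nielaba \cite{BN} for $p=2$. The main finding of the latter work is that the LFS and the LSm both remelt at strong fields.

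For hard disks this remelting has so far been accessible only numerically or by approximation. The large-field expansion of \cite{RFN} concerns screened Coulomb interactions. Chaudhuri and Sengupta \cite{CS} used the renormalization group, with moduli measured in simulations of the dislocation-free solid, and Kraft and Klapp \cite{KK} used an approximate pressure balance. Exact transfer operator treatments are available for disks in a narrow channel \cite{Kofke}, which is a quasi-1D system.

In this work we solve the dislocation-free 2D solid exactly in the strong-field limit, for a range of row distances. We derive its free energy, prove its quasi-long-range order, and compute the first correction in the inverse field strength, whose sign is that required for reentrance. We then remove the restriction to defect-free states near maximal density, and finally return to the system of \cite{BN}. The starting point is a mapping onto the bead model of Boutillier \cite{Boutillier}. The transfer operator and correlation kernel of that model on a cylinder are due to Metcalfe, O'Connell, and Warren \cite{MOW}, and its entropy is known as well \cite{Sun}. Its realization by hard disks, and the consequences drawn here, are to our knowledge new.

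We consider disks of unit diameter in the potential $V_0^*\sin(2\pi x/d)$ and set $k_BT=1$. For $V_0^*\to\infty$ the centers are confined to lines of spacing $d$. Let every $r$th line be occupied, and let the row distance $D=rd$ satisfy
\begin{equation}
1/2\le D\le\sqrt3/2 .
\label{range}
\end{equation}
There are $M$ rows, each with an even number $n$ of disks on a circle of length $L=n\ell$. Thus $N=Mn$ and the density is $\varrho^*=1/(D\ell)$. In the thermodynamic limit we take $M\to\infty$ first.

Disks in adjacent rows must keep a distance $b=\sqrt{1-D^2}$ in the $y$-direction and cannot pass each other. Every configuration that can be reached continuously from the lattice $y_{j,k}=\ell(k+j/2)$ therefore obeys
\begin{equation}
y_{j,k}+b\le y_{j+1,k}\le y_{j,k+1}-b ,
\label{order}
\end{equation}
where $j$ labels the row and $y_{j,k+n}=y_{j,k}+L$. Conversely, (\ref{order}) excludes all overlaps. Disks of one row are then at least $2b\ge1$ apart, and second-neighbor rows are $2D\ge1$ apart. Since the set (\ref{order}) is convex, it is exactly the connected component of configuration space that contains the lattice. We call it the solid, and we call each inequality in (\ref{order}) a bond.

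As in the 1D gas of Tonks \cite{Tonks}, the excluded lengths can now be subtracted. With the free length $f=\ell-2b>0$, the substitution
\begin{equation}
y_{j,k}=f u_{j,k}+b(2k+j)
\label{map}
\end{equation}
turns (\ref{order}) into $u_{j,k}\le u_{j+1,k}\le u_{j,k+1}$ with $u_{j,k+n}=u_{j,k}+n$. These are the interlacing conditions of the bead model.

To shear the solid we apply opposite forces to its first and last row. This leads to the transfer operator
\begin{equation}
(T\Psi)(u)=\int_{u_k<u_k'<u_{k+1}}e^{-\kappa\sum_{k=1}^n(u_k'-u_k)}\,\Psi(u')\,d^nu' .
\end{equation}
Scalar products are taken over $0<u_1<\dots<u_n<n$, and the partition function is $Z=(\ell/f)f^N\langle1,T^{M-1}1\rangle$. The factor $\ell/f$ accounts for the uniform translation.

We let $T$ act on functions that are multiplied by $e^{2\pi i\nu}$ under the relabeling $u_k\to u_{k+1}$. An orthonormal basis of these is
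\begin{equation}
\Psi_S^\nu=n^{-n/2}\det\left[e^{iq_mu_k}\right]_{m\in S,\,1\le k\le n},\qquad q_m=2\pi(m+\nu)/n,
\end{equation}
where $S$ runs through the $n$-element subsets of $\mathbb Z+\frac12$. The integral over $u_k'$ replaces the $k$th column by $(v_{k+1}-v_k)/(iq_m-\kappa)$, with $v_k=e^{(iq_m-\kappa)u_k}$. Since $v_{n+1}=-e^{2\pi i\nu-\kappa n}v_1$ for every $m$, column operations show that $\Psi_S^\nu$ is an eigenfunction with the eigenvalue
\begin{equation}
\Lambda_S^\nu=\frac{1+e^{2\pi i\nu-\kappa n}}{\prod_{m\in S}(\kappa-iq_m)} .
\label{eig}
\end{equation}

The partition function involves only $\nu=0$. The unique eigenvalue $\Lambda$ of largest modulus then belongs to $S_0=\{|m|<n/2\}$, with $\Psi_0\propto\prod_{k<l}\sin[\pi(u_l-u_k)/n]>0$. Writing $\kappa=\pi\cot\theta$ with $0<\theta<\pi$, we find
\begin{equation}
\lim_{n\to\infty}\frac{\ln\Lambda}{n}=\max(0,-\kappa)-\int_{-\pi}^{\pi}\frac{dq}{2\pi}\ln|\kappa-iq|
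=1+\ln\frac{\sin\theta}{\pi}-\theta\cot\theta .
\end{equation}
Differentiation with respect to $\kappa$ gives $\langle u_{j+1,k}-u_{j,k}\rangle=\theta/\pi$. The shear displacement between adjacent rows is therefore $\gamma=\langle y_{j+1,k}-y_{j,k}\rangle-\ell/2=f(\theta/\pi-1/2)$. A Legendre transformation yields the entropy per disk,
\begin{equation}
s=1+\ln\left[\frac f\pi\cos\frac{\pi\gamma}{f}\right].
\label{entropy}
\end{equation}
At $\gamma=0$ the pressure along the troughs is $1/(Df)$. The moduli $K=-\varrho^*\ell^2\partial_\ell^2s$ and $\mu=-\varrho^*D^2\partial_\gamma^2s$ are
\begin{equation}
K_\infty=\varrho^*\ell^2/f^2,\qquad \mu_\infty=\pi^2\varrho^*D^2/f^2,\qquad \sqrt{K_\infty\mu_\infty}=\pi/f^2 .
\label{moduli}
\end{equation}

For the positional order we set $\kappa=0$ and use the reciprocal lattice vector $\mathbf G=(\pi/D,2\pi/\ell)$, which corresponds to $\mathbf G_1$ of \cite{Strepp,BN}. The order parameter of row $j$ is $\psi_j=n^{-1}\sum_ke^{i\mathbf G\mathbf r_{j,k}}$, with rows counted from one in the bulk. We will show that for $\nu=f/\ell<1/2$ and $n\to\infty$, uniformly in $j\ge0$,
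\begin{align}
\langle\psi_0^*\psi_j\rangle&=\left[\mathcal G(2+\nu)\mathcal G(2-\nu)\right]^2n^{-\eta}\left[\Phi(j/n)+o(1)\right],\label{corr}\\
\Phi(x)&=e^{-\eta x}\,{}_2F_1\!\left(\tfrac\eta2,\tfrac\eta2;1;e^{-4x}\right),\qquad
\eta=2\nu^2=2\left(1-\frac{2b}{\ell}\right)^2 .\label{eta}
\end{align}
Here $\mathcal G$ is the Barnes function. By summation over rows, the mean square of the order parameter per disk decays as $N^{-\eta/2}$ in a bulk block of $N$ disks with a fixed ratio of rows to $n$. The exponent equals $G_y^2/(2\pi\sqrt{K_\infty\mu_\infty})$, so the relation of harmonic elasticity \cite{RFN} holds exactly in this strongly anharmonic solid. A related dependence of an exponent on the free length is known for quantum hard rods \cite{Mazzanti}.

The derivation is a summation of form factors, following an idea of Kitanine \emph{et al.}\ \cite{Kitanine} (for similar correlators in dimer models see \cite{Dubedat}). By (\ref{map}) we have $e^{i\mathbf G\mathbf r_{j,k}}=e^{2\pi i\nu(u_{j,k}-k-j/2)}$. Let $k(t)$ be the label of the last disk of a row with $u_k\le t$, and put $E_t=e^{2\pi i\nu[t-k(t)]}$. Integration between consecutive disks gives
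\begin{equation}
\psi_j=c\,e^{-i\pi\nu j}\,\frac1n\int_0^nE_t(u_j)\,dt,\qquad c=\frac{2\pi i\nu}{e^{2\pi i\nu}-1},
\label{rep}
\end{equation}
with $|c|=\Gamma(1+\nu)\Gamma(1-\nu)$.

The function $E_0\Psi_0$ lies in the sector $\nu$, and $E_0=1$ on the domain of integration. Its overlap $F_S$ with $\Psi_S^\nu$ is therefore a Cauchy determinant,
\begin{equation}
|F_S|=\left(\frac{\sin\pi\nu}{\pi}\right)^n\frac{\Delta(S)\Delta(S_0)}{\prod_{m\in S}\prod_{m'\in S_0}|m-m'+\nu|},
\label{cauchy}
\end{equation}
where $\Delta$ is the product of the positive differences. Replacing $E_0$ by $E_t$ multiplies $F_S$ by $\exp(-2\pi it\sum_{m\in S}m/n)$. The integral in (\ref{rep}) thus selects the sets with $\sum_{m\in S}m=0$, and
\begin{equation}
\langle\psi_0^*\psi_j\rangle=|c|^2\sum_{S:\,\sum m=0}|F_S|^2\left(e^{-i\pi\nu}\Lambda_S^\nu/\Lambda\right)^j .
\label{sum}
\end{equation}

We first evaluate individual terms. The product formulas for the sine, the cosine and $\mathcal G$ give
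\begin{align}
|F_{S_0}|&=\prod_{l\ge1}(1-\nu^2/l^2)^{\min(l,n)}\simeq\mathcal G(1+\nu)\mathcal G(1-\nu)\,n^{-\nu^2},\\
e^{-i\pi\nu}\Lambda_{S_0}^\nu/\Lambda&=\prod_{m>n/2}(1-\nu^2/m^2)=e^{-\eta/n+O(n^{-2})} .
\end{align}
Now raise the largest elements of $S_0$ by the parts of a fixed partition $\alpha$, and lower the smallest ones by those of a fixed partition $\beta$. The selection rule requires $|\alpha|=|\beta|$. By (\ref{eig}) the eigenvalue gains a factor $\exp[-4|\alpha|/n+O(n^{-2})]$.

Let $a$ and $h$ denote the content and the hook length of a box of $\alpha$. For empty $\beta$, the hook-content formula \cite{Macdonald} shows that $\Delta(S)$ gains the factor $\prod(n+a)/h$. The denominator of (\ref{cauchy}) gains the factor $\prod|(n+a+\nu)/(a+\nu)|$. The same holds for $\beta$ with $\nu\to-\nu$, and the finitely many cross factors in $\Delta(S)$ tend to one. Hence
\begin{equation}
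|F_S/F_{S_0}|\to|s_\alpha(\nu)s_\beta(-\nu)|,\qquad s_\alpha(z)=\prod_{\Box\in\alpha}\frac{z+a}{h}.
\end{equation}
The Cauchy identity for Schur functions \cite{Macdonald} gives $\sum_\alpha s_\alpha(z)^2x^{|\alpha|}=(1-x)^{-z^2}$. The limits of the terms therefore add up to
\begin{equation}
e^{-\eta j/n}\sum_{l\ge0}\left[\frac{(\nu^2)_l}{l!}\right]^2e^{-4lj/n}=\Phi(j/n),
\end{equation}
where $(\cdot)_l$ is the rising factorial. The prefactor is that of (\ref{corr}), because $\mathcal G(2\pm\nu)=\Gamma(1\pm\nu)\mathcal G(1\pm\nu)$.

It remains to justify the interchange of sum and limit. For $j=0$ the sum in (\ref{sum}) equals $n^{-1}\int_0^n\langle E_0^*E_t\rangle dt$. Since $|\Psi_0|^2$ is the circular unitary ensemble, the integrand is a Toeplitz determinant with two Fisher--Hartwig jumps of parameters $\pm\nu$. For $2\nu<1$ it is known that
\begin{equation}
\langle E_0^*E_t\rangle=\left[\mathcal G(1+\nu)\mathcal G(1-\nu)\right]^2\left[2n\sin(\pi t/n)\right]^{-\eta}[1+o(1)],
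\end{equation}
uniformly for $n^{1/4}\le t\le n-n^{1/4}$. This follows from \cite{DIK} and from the extension to approaching singularities by Claeys and Krasovsky \cite{CK}. The remaining values of $t$ contribute at most $2n^{-3/4}=o(n^{-\eta})$.

By Gauss' formula, $\int_0^1(2\sin\pi x)^{-\eta}dx=\Gamma(1-\eta)/\Gamma(1-\eta/2)^2=\Phi(0)$. So the limits of the nonnegative weights $n^\eta|F_S|^2$ exhaust the limit of their sum. The weight outside a large finite family of pairs $(\alpha,\beta)$ is consequently as small as we wish. Since $|\Lambda_S^\nu|\le|\Lambda_{S_0}^\nu|\le\Lambda$ for all $S$, the same is true for every $j$. This proves (\ref{corr}).

We now turn to finite fields, assuming strict inequalities in (\ref{range}). Each disk stays in its trough and keeps its neighbors, but it acquires a transverse displacement $x$ with variance
\begin{equation}
\epsilon^2=d^2/(4\pi^2V_0^*)
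\end{equation}
to leading order. We expand the free energy of the finite system to order $\epsilon^2$ and then take the thermodynamic limit of the coefficient. The result will be
\begin{equation}
\sqrt{K\mu}=\frac{\pi}{f^2}\left[1+\frac{4\epsilon^2}{b^3f^2}\left(\frac{16}{3}D^2b-f\right)+\dots\right].
\label{soft}
\end{equation}

Let $W$ be the integral over all $y$-coordinates at fixed small displacements. Only the bonds (\ref{order}) restrict it. If the two disks of a bond move apart by $\xi$ in the $x$-direction, its threshold becomes $b-D\xi/b-\xi^2/(2b^3)+O(\xi^3)$. The graph of bonds has no cycle shorter than four, so any three of these linear constraints are independent. This makes $W$ twice continuously differentiable in the thresholds. The displacements are independent and centered under the weight of the external potential. Apart from a factor that does not depend on $\ell$ or $\kappa$, the partition function is thus $W+\frac12\epsilon^2\sum_i\partial_{x_i}^2W+o(\epsilon^2)$, and it suffices to displace a single disk.

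Let $\tau_1$ and $\tau_2$ be the probability densities, in the variables $u$, for this disk to touch its upper right and its upper left neighbor. Let $\tau_{12}$ be the joint density for both contacts. By inversion symmetry the same densities apply to the lower neighbors. The quadratic terms of the four thresholds contribute $2(\tau_1+\tau_2)/(b^3f)$ to $\partial_x^2W/W$.

For the linear terms we put $z=Dx/b$ and integrate over the $y$-coordinate of the disk first. This gives the length
\begin{equation}
\left[\min(A_+-z,A_-+z)-\max(B_++z,B_--z)\right]_+ ,
\end{equation}
where $A_\pm$ and $B_\pm$ are the upper and lower limits set by the right and left neighbors. Where the length is positive, its second derivative at $z=0$ is $-4\delta(A_+-A_-)-4\delta(B_+-B_-)$. The kink at zero length contributes only if $A_+=B_+$ or $A_-=B_-$. This has vanishing density, because it leaves no room for a disk of the next row. The linear terms therefore contribute $-8D^2\tau_{12}/(b^2f^2)$.

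A first-order change is the same at fixed force and at fixed shear. The negative free energy per disk is thus, up to a constant, $s+\epsilon^2s_1$ with
\begin{equation}
s_1=\frac{\tau_1+\tau_2}{b^3f}-\frac{4D^2\tau_{12}}{b^2f^2}.
\label{s1}
\end{equation}

To find the contact densities we note from (\ref{eig}) that, for $\nu=0$, $T$ is proportional to the antisymmetrized $n$-fold product of the operator $(\kappa-\partial_u)^{-1}$. By the Eynard--Mehta theorem \cite{EM,MOW}, the joint densities of disks at points $(j,u)$ are determinants of the kernel
\begin{equation}
\mathcal K(j,u;j',u')=\pm\frac1n\sum_m e^{iq_m(u-u')}(\kappa-iq_m)^{j-j'} .
\end{equation}
For $j\ge j'$ the sign is positive and the sum runs over $m\in S_0$. For $j<j'$ the sign is negative and the sum runs over $m\notin S_0$. For $j'=j+1$ the kernel jumps by $-1$ when $u'$ passes $u$ from below.

Take three disks in the rows $j-1,j,j+1$, the outer two immediately above the middle one. For $n\to\infty$ the sums become elementary integrals, and the matrix is
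\begin{equation}
\begin{pmatrix}
1&\theta/\pi&\sin^2\theta/\pi^2\\
\kappa&1&\theta/\pi-1\\
\kappa^2-\pi^2/3&\kappa&1
\end{pmatrix}.
\end{equation}
Its two principal minors for adjacent rows and its determinant are
\begin{gather}
\tau_1=1+(\pi-\theta)\cot\theta,\qquad\tau_2=1-\theta\cot\theta,\\
\tau_{12}=\tau_1\tau_2+\tfrac13\left[\theta(\pi-\theta)+\sin^2\theta\right].
\end{gather}
With $\phi=\theta-\pi/2=\pi\gamma/f$ we have, up to terms of order $\phi^4$,
\begin{equation}
\tau_1+\tau_2=2+2\phi^2,\qquad\tau_{12}=\frac43+\frac{\pi^2}{12}+\left(\frac43-\frac{\pi^2}{4}\right)\phi^2 .
\end{equation}
Differentiating (\ref{s1}) twice, we obtain
\begin{align}
\frac{K}{K_\infty}&=1+\epsilon^2\left[(32+2\pi^2)\frac{D^2}{b^2f^2}-\frac{4}{b^3f}\right]+\dots,\\
\frac{\mu}{\mu_\infty}&=1+\epsilon^2\left[\left(\frac{32}{3}-2\pi^2\right)\frac{D^2}{b^2f^2}-\frac{4}{b^3f}\right]+\dots,
\end{align}
and hence (\ref{soft}).

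According to \cite{RFN}, the LFS is stable against dislocations only if $\sqrt{K\mu}\ge8\pi/\ell^2$, i.e.\ $\eta\le1/4$. With (\ref{moduli}) this means $f\le2b/(2\sqrt2-1)<1.1\,b$, whereas $16D^2/3>4/3$. The correction in (\ref{soft}) is therefore positive in the whole stable range and for every admissible $D$. In other words, the solid becomes softer as the field grows. The two moduli behave differently: the shear modulus increases with the field, but the compression modulus decreases faster.

If the screening by bound dislocations is neglected, the same criterion gives the melting density
\begin{equation}
\varrho_m^*\approx\frac{1-2^{-3/2}}{2bD}\left\{1-\frac{\epsilon^2}{b^4}\left[\frac83(2\sqrt2-1)D^2-1\right]\right\}.
\label{melt}
\end{equation}
It approaches its limit from below, which is the reentrant shape. Unlike (\ref{soft}), Eq.~(\ref{melt}) is only an estimate.

So far defects have been excluded. We now distribute the $N$ disks freely over $rM$ lines, as is done by the nonlocal moves of \cite{Strepp,BN}, and denote the equilibrium entropy per disk at $V_0^*=\infty$ by $s_{\rm eq}$. Two cases are considered:
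\begin{itemize}
\item[(a)] $r=1$ and $1/2\le d\le\sqrt3/2$;
\item[(b)] $r=2$ and $d=\sqrt3/4$, the period that has the ratio $p=2$ with the close-packed crystal.
\end{itemize}
In both cases we will prove that
\begin{equation}
s_{\rm eq}=1+\ln(f/\pi)+o(1)\qquad(f\to0).
\label{equil}
\end{equation}
The lower bound follows from (\ref{entropy}), since the solid is part of the configuration space.

For the upper bound we call $r+1$ consecutive lines a window. In each window that contains it, a disk covers an interval of the $y$-axis centered at its position. In case (a) this interval has length $b$. In case (b) it has length $1$ on the middle line and $1/2$ on the outer lines. The intervals of one window are disjoint. Two consecutive ones can be closer than $1/8$ only if their disks lie on opposite outer lines, or, in case (b), both on the middle line. Indeed, all other gaps are at least $1-b$ in case (a) and $(\sqrt{13}-3)/4$ in case (b).

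Each disk covers a total length $2rb$. The uncovered length in all windows that meet the system is thus $U=r(Nf+L)$, and for any $\zeta>0$
\begin{equation}
Z_{\rm eq}\le e^{N+L/f}\zeta^{-N}\,\Xi ,
\label{xi}
\end{equation}
where $\Xi$ is the grand partition function with activity $\zeta$ and additional weight $e^{-U/(rf)}$. We divide the lines into strips of $rw$ lines, with $w\ge2$ fixed. Dropping all windows and hard cores that connect different strips only increases $\Xi$ and makes it factorize. Each strip retains $r(w-1)$ windows.

We need one counting estimate. When the disks of $w$ interlacing rows are ordered by $u$, their row indices form a word in which the letters of any two adjacent rows alternate. Such words are walks on $2^{w-1}$ states, which record for each adjacent pair whose turn it is. If $\lambda_w$ is the spectral radius of the transition matrix, there are at most $Cm^C\lambda_w^m$ words of length $m\geq1$.

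Each closed walk of length $wn$ accounts for a separate volume $n^{wn}/(wn)!$ in $\langle1,T^{w-1}1\rangle\le\Lambda^{w-1}n^n/n!$, where $\kappa=0$. The number of closed walks has the growth rate $\lambda_w$, and $\Lambda^{1/n}\to e/\pi$. Letting $n\to\infty$ gives
\begin{equation}
\lambda_w\le w\,\pi^{-1+1/w}.
\label{words}
\end{equation}
We choose $\zeta=(1-\delta)(w-1)/(f\lambda_w)$ with $0<\delta<1$. Below, $C$ denotes constants that depend only on $w$ and $\delta$, and $f$ is small.

Cut a strip into slices of equal height between one and two, and call a slice bad if it contains an uncovered length of at least $1/16$. A slice holds a bounded number of disks, so a bad one has weight at most $f^{-C}e^{-1/(32f)}$. Likewise, a run of at most five good slices has weight at most $f^{-C}$.

In a longer run of good slices, every window contains at least two disks and all gaps are shorter than $1/8$. Hence every $r$th line is occupied, the others are empty, and the $w$ occupied rows interlace. We apply (\ref{map}) and order the $m$ disks of the run by $u$. A configuration is then specified by the choice of occupied lines, a word, one overall shift and $m-1$ increments of $fu$. Each increment is smaller than $1/8$, because the bonds connect the run.

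The uncovered length of a window is at least the range of $fu$ over its disks. By alternation, every row appears among the first $w^2$ and among the last $w^2$ letters. All but $2w^2$ increments are therefore counted in all $r(w-1)$ windows, and each of these integrates to at most $f/(w-1)$. The run thus has weight at most $f^{-C}m^C(1-\delta)^m$. Its length is at most $Cm$, so the sum over all $m$ and all lengths is again at most $f^{-C}$.

Every configuration is a succession of runs, possibly empty, separated by bad slices. The grand partition function of a strip is consequently at most
\begin{equation}
f^{-C}\sum_{k\ge0}\left(f^{-C}e^{-1/(32f)}\right)^k ,
\end{equation}
which for small $f$ is finite and independent of $L$. Equations (\ref{xi}) and (\ref{words}) now give
\begin{equation}
s_{\rm eq}\le1-\ln\zeta\le1+\ln\frac f\pi+\ln\frac{w\,\pi^{1/w}}{(w-1)(1-\delta)} .
\end{equation}
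Since $w$ may be taken large and $\delta$ small, (\ref{equil}) follows.

Finally we apply these results to the system of \cite{BN}, in which the period is tied to the density by $d=\sqrt3a_s/4$ and $\varrho^*=2/(\sqrt3a_s^2)$. For $\varrho^*\le\sqrt3/2$ one has $d\ge1/2$. At $V_0^*=\infty$ the rows of the ideal LSm, in which every second trough is empty, are then independent Tonks gases with the entropy $1+\ln(a_s-1)$ per disk.

The same potential also supports the solid with $r=1$, which fills every trough and has $\ell=2a_s$ and $b=(1-3a_s^2/16)^{1/2}$. Its entropy gain over the ideal LSm and its exponent are
\begin{equation}
\Delta s=\ln\frac{2(a_s-b)}{\pi(a_s-1)},\qquad\eta=2\left(1-\frac{b}{a_s}\right)^2 .
\end{equation}
At $\varrho^*=\sqrt3/2$ this gives $\Delta s=\ln[(2+\sqrt3)/\pi]\approx0.172$ and $\eta=1/8$. At $\varrho^*=0.83$ the values are $0.126$ and $0.147$, and at $\varrho^*=0.70$ they are $0.015$ and $0.249$. In this interval $\eta$ increases with $a_s$, while $2(a_s-b)-\pi(a_s-1)$ decreases. Hence
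\begin{equation}
\Delta s>0\quad\text{and}\quad\eta<1/4\qquad\text{for}\quad0.70\le\varrho^*\le\sqrt3/2 .
\end{equation}

In equilibrium at these densities, all configurations with every second trough empty therefore have a total probability of at most $e^{-N\Delta s+o(N)}$. This turns the qualitative entropy argument of \cite{BN} for the remelting of the LSm into a bound. The competing state, however, has quasi-long-range order and meets the stability criterion with its unscreened moduli. The vectors $\mathbf G_0=(\pi/d,0)$ and $\mathbf G_1=(\pi/2d,2\pi/a_s)$ monitored in \cite{BN} do not belong to its reciprocal lattice, so the corresponding order parameters would not distinguish it from the ML. Whether it survives unrestricted defects at these densities is not decided by our calculation.

In conclusion, we have solved the locked floating solid of hard disks at infinite field strength for the row distances (\ref{range}). Its entropy, moduli and algebraic order are given by (\ref{entropy}), (\ref{moduli}) and (\ref{corr}), and its softening by the field is given by (\ref{soft}). These quantities previously had to be simulated or approximated. The results concern the defect-free solid, except for (\ref{equil}), which holds in full equilibrium. We have not bounded the remainder of the $1/V_0^*$ expansion uniformly in the system size, nor located the transition lines in the presence of defects. The $p=2$ solid with $r=2$ is covered for $1/4\le d\le\sqrt3/4$, where it is stretched along the troughs. Its equilateral form has $D>\sqrt3/2$ and is reached only at close packing.

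It would be worthwhile to repeat the strong-field simulations for $p=2$ with an order parameter at $\mathbf G=(\pi/d,\pi/a_s)$. This would show whether part of the region now assigned to the modulated liquid is a fourth phase. Equation (\ref{corr}) provides a parameter-free reference for the finite size analysis.

\end{document}
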